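\documentclass[a4paper,UKenglish]{lipics-v2016}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\GS}{\mathrm{GS}}
\title{Near-Popular Matchings with Lower Quotas and Arbitrary Upper Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Hospital Residents problem with lower quotas when the numbers of residents at the hospitals must also satisfy an arbitrary hereditary constraint. Regional caps, shared budgets and every other kind of joint upper bound are of this form. Nasre and Nimbhorkar proved that with individual quotas alone, some feasible matching is popular: it loses no election against another feasible matching. A single regional cap already destroys this guarantee.

We show that an approximate guarantee survives under every hereditary constraint. With $n$ residents, there is always a feasible matching of nearly maximum size that no feasible matching defeats by a vote ratio above $O(\log^2 n/\log\log n)$. It can be computed with polynomially many maximum weight matching computations under the same constraint. We also show that the ratio cannot be made smaller than order $\log n/\log\log n$. Finally, if a single lower quota on the total number of matched residents is added, the best achievable ratio can be $\Omega(n^{1/5})$.
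\end{abstract}

\section{Introduction}
An instance of the Hospital Residents problem with Lower Quotas (HRLQ) is a bipartite graph $G=(\RR\cup\HH,E)$ on residents $\RR$ and hospitals $\HH$. Each vertex ranks its neighbours strictly, and each hospital $h$ has integer quotas $0\le q^-(h)\le q^+(h)$. We write $n=|\RR|$ and assume that $q^+(h)\le n$. A matching $M\subseteq E$ gives each resident at most one hospital. Its \emph{occupancy vector} $y(M)$ has the entry $|M(h)|$ for hospital $h$. In this paper the instance also contains a set $\YY$ of permitted occupancy vectors.

\begin{definition}
A set $\YY$ of integer vectors lying between $q^-$ and $q^+$ is \emph{hereditary} if $y\in\YY$ and $q^-\le y'\le y$ imply $y'\in\YY$. A matching $M$ is \emph{feasible} if $y(M)\in\YY$.
\end{definition}

We assume that a feasible matching exists, and write $\OPT$ for the largest size of one. If $\YY$ contains every vector between the quotas, we recover HRLQ. If $q^-=0$, we recover the general model of distributional constraints in market design~\cite{KK17,Goto17}. No convexity or exchange property is required of $\YY$.

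Nasre and Nimbhorkar~\cite{NN17} proved that every HRLQ instance has a feasible matching that is \emph{popular}, meaning that no feasible matching beats it when residents and hospital positions vote. This fails as soon as two hospitals share a cap. Take two residents and two hospitals with the lists
\[
r_1:\langle h_1,h_2\rangle,\qquad r_2:\langle h_2,h_1\rangle,\qquad h_1:\langle r_2,r_1\rangle,\qquad h_2:\langle r_1,r_2\rangle,
\]
and allow at most one resident to be matched. In the cyclic sequence $(r_1,h_2)$, $(r_1,h_1)$, $(r_2,h_1)$, $(r_2,h_2)$, each edge loses to the next by two votes to one. The empty matching loses to all four.

Joint caps and lower quotas serve the same practical purpose. The Japanese residency match, for instance, uses regional caps to steer doctors to rural areas~\cite{KK15}. It is therefore natural to ask how much of the guarantee of~\cite{NN17} survives when both are present. Call a feasible matching \emph{$\beta$-popular} if no feasible matching receives more than $\beta$ times as many votes against it as it receives itself. The obvious candidates can need $\beta=\Omega(n)$. A feasible matching to which no edge can be added may be far too small. A largest feasible matching may contain a long alternating path along which everyone except the two ends would gain.

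\medskip\noindent{\bf Our contribution:}
Our main result is that a polylogarithmic $\beta$ suffices, whatever the hereditary constraint.

\begin{theorem}\label{thm:main}
For every HRLQ instance with a hereditary constraint and every $0<\varepsilon<1$, there is a feasible matching of size at least $(1-\varepsilon)\OPT$ that is $\beta$-popular for
\[
\beta=O\!\left(\frac{\log^2 n}{\log\log n}+\frac{\log n}{\varepsilon}\right).
\]
It can be found in time polynomial in $|G|$ and $1/\varepsilon$, given an oracle that returns a maximum weight feasible matching in a given subgraph.
\end{theorem}

Some such oracle is needed unless $\mathrm{P}=\mathrm{NP}$; see Section~\ref{sec:alg}. We complement the theorem as follows.
\begin{enumerate}
\item No constant $\beta$ suffices. There are hereditary constraints that force $\beta=\Omega(\log n/\log\log n)$ (Theorem~\ref{thm:log}).
\item The lower quotas cannot be made joint. One lower quota on the total size, combined with a hereditary constraint, can force $\beta=\Omega(n^{1/5})$ (Theorem~\ref{thm:poly}).
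\item For a completely arbitrary constraint, the bound of Theorem~\ref{thm:main} holds once $\varepsilon\cdot\OPT$ positions may be left vacant (Corollary~\ref{cor:any}).
\item If the constraint consists of regional caps and each hospital lies in at most $p$ regions, a $(2p+5)$-popular matching can be found in polynomial time without an oracle (Theorem~\ref{thm:regions}).
\end{enumerate}
The upper and lower bounds for hereditary constraints differ by a factor of $\log n$, and we do not close this gap.

\medskip\noindent{\bf Overview of the algorithm:}
We choose which hospital positions to use and divide them into $O(\log n)$ classes. The classes pick residents one after another, each by a Gale--Shapley procedure with a limited number of priority levels. This bounds the length of alternating paths on which everyone gains. The only other way to win an election heavily is to match many unmatched residents to new positions while closing few old ones. We exclude this by local search, with a potential that gives slightly more weight to earlier classes. Merging classes raises the potential unless the class sizes decay geometrically. Once they do, the last class is empty, and new positions can be put there without disturbing anyone.

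\medskip\noindent{\bf Organization of the paper:}
Section~\ref{sec:notion} defines the elections. Section~\ref{sec:red} describes the procedure that matches a chosen set of positions. Section~\ref{sec:pop} proves the positive results, and Section~\ref{sec:lower} the lower bounds.

\medskip\noindent{\bf Related work:}
Popularity is due to G\"ardenfors~\cite{G75}. The existence theorem of~\cite{NN17} has been extended to lower quotas on both sides and to many-to-many matchings~\cite{Kav21,NNRS24}, and to matroid constraints~\cite{CKY24,CKTY24}. In these models each constraint belongs to a single voter. Cs\'aji et al.~\cite{CKTY24} show that a joint constraint behaves differently: given a lower bound on the size of the matching, a popular matching may not exist, and deciding existence is NP-hard.

The least $\beta$ for which a matching is $\beta$-popular is essentially McCutchen's unpopularity factor~\cite{McC08}. The closest analogue of our result is by Huang and Kavitha~\cite{HK13}, who prove a tight $\Theta(\log n)$ bound for the unconstrained roommates problem. A different relaxation, by small sets of matchings, is studied for one-sided preferences in~\cite{KMS26}. Under hereditary constraints stable matchings need not exist, and work there has concentrated on weakening stability, fairness or non-wastefulness~\cite{KK17,ABB24,Cho24,Wak26}. We know of no earlier sublinear bound on the unpopularity factor in that model, even without lower quotas.

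We borrow several ideas. Proposals with increased priority come from Kir\'aly~\cite{Kir11}, and the trade-off between the number of levels, size and unpopularity from Kavitha~\cite{Kav14}. Giving extra levels to positions that must be filled comes from~\cite{NN17}. Deferred acceptance is run in stages under hereditary constraints, for other purposes, in~\cite{Kim23}. Our merging of classes follows the logarithmic method of Bentley and Saxe~\cite{BS80}.

\section{Notion of Near-Popularity}\label{sec:notion}
In an election between matchings $M$ and $N$, a resident votes for the matching that gives her the better hospital, and abstains if her assignment is unchanged. Every vertex ranks being unmatched, written $\bot$, last.

\medskip\noindent{\bf Voting for a hospital:}
We follow~\cite{NN17}. Hospital $h$ pads the smaller of $M(h)\setminus N(h)$ and $N(h)\setminus M(h)$ with copies of $\bot$, and chooses any bijection between the two sets, called its \emph{correspondence}. It casts one vote for each pair, in favour of the matching that supplies the better member. Let $\varphi(N,M)$ be the total number of votes for $N$, and $\varphi(M,N)$ the total for $M$.

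\begin{definition}
A feasible matching $M$ is \emph{$\beta$-popular} if $\varphi(N,M)\le\beta\cdot\varphi(M,N)$ for every feasible matching $N$ and all correspondences.
\end{definition}
The case $\beta=1$ is popularity among feasible matchings.

\medskip\noindent{\bf Seats:}
Give each hospital $h$ a set of $q^+(h)$ \emph{seats}, of which $q^-(h)$ are \emph{mandatory} and the rest \emph{optional}. A seat has the preference list of its hospital. A resident ranks seats by their hospitals, breaking ties in a fixed way. A set of seats is \emph{admissible} if it contains all mandatory seats and its vector of seat counts lies in $\YY$. Removing optional seats preserves admissibility. Any way of matching all seats of an admissible set to residents gives a feasible matching, which we denote by the same letter.

\medskip\noindent{\bf Decomposing $M\oplus N$:}
Let $M$ fill an admissible set $S$, and fix a feasible $N$ and correspondences. We seat the residents of $N(h)$ as follows.
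\begin{itemize}
\item A resident in $M(h)\cap N(h)$ keeps her seat.
\item A resident paired with some $r\in M(h)\setminus N(h)$ takes the seat of $r$.
\item A resident paired with $\bot$ takes a seat of $h$ outside $S$. We call this seat \emph{opened}.
\end{itemize}
A seat of $S$ that is left empty is \emph{vacated}. Thus $h$ has $\max\{0,|M(h)|-|N(h)|\}$ vacated seats and $\max\{0,|N(h)|-|M(h)|\}$ opened seats.

Now $M$ and $N$ are one-to-one matchings between seats and residents. The votes cast are exactly those of the vertices of $M\oplus N$, one each. A vertex \emph{gains} if it votes for $N$, and \emph{loses} otherwise. Direct the edges of $N\setminus M$ from seat to resident, and those of $M\setminus N$ from resident to seat. Then $M\oplus N$ consists of disjoint directed cycles and paths. Each path ends at a vacated seat or at a resident unmatched in $M$.

\medskip\noindent{\bf Labels on edges:}
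An edge $(s,r)\in N\setminus M$ is \emph{opening} if the seat $s$ is opened. Otherwise it is \emph{good} if both $s$ and $r$ gain, and \emph{bad} if at least one of them loses.

\section{Reduction to a sequence of Gale--Shapley computations}\label{sec:red}
Fix an integer $L\ge1$. For a set $S$ of seats and a set $A$ of residents, the procedure $\GS(S,A)$ runs as follows.

\medskip\noindent{\bf\underline{Seats:}}
Each seat of $S$ proposes to its neighbours in $A$ in order of preference, first at level $0$, then at level $1$, and so on. It makes its next proposal when the previous one is rejected. An optional seat uses the levels $0,\dots,L-1$, and a mandatory seat uses the levels $0,\dots,L+n-1$. A seat all of whose proposals are rejected stays unmatched.

\medskip\noindent{\bf\underline{Residents:}}
A resident holds the best proposal she has received and rejects all others. She compares proposals first by level, higher being better, and then by her ranking of the seats.

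\medskip
This is the algorithm of Gale and Shapley~\cite{GS62} with one copy of each edge per level. The proposals held at the end form the output. The \emph{level} of a matched seat or resident is the level of its held proposal.

\subsection{Properties of the procedure}
The following facts are of a familiar kind; see~\cite{Kav14,NN17} for parts 1--4 and~\cite{GSo85} for part 5. We include proofs because we need them in this exact form.

\begin{lemma}\label{lem:gs}
Let $\mu$ be the output of $\GS(S,A)$.
\begin{enumerate}
\item If a seat is matched at level $\ell\ge1$, then each of its neighbours in $A$ is matched at level at least $\ell-1$.
\item Let the seat $s$ be matched at level $\ell$ and prefer $r\in A$ to $\mu(s)$. Then $r$ is matched. If also $r$ prefers $s$ to $\mu(r)$, then her level is at least $\ell+1$.
\item If some matching assigns all of $S$ to $A$, then $\mu$ matches at least $\frac{L}{L+1}|S|$ seats.
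\item If $A=\RR$, then $\mu$ matches every mandatory seat in $S$.
\item Let $S'\subseteq S$ and $A'\supseteq A$. Every seat of $S'$ matched by $\mu$ is matched by $\GS(S',A')$. Every resident of $A$ left unmatched by $\mu$ is left unmatched by $\GS(S',A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{itemize}
\item{\em Proof of 1 and 2:} A resident ends with a proposal at least as good as each one she has received. In part 1 the seat has proposed to all its neighbours in $A$ at level $\ell-1$. In part 2 it has proposed to $r$ at level $\ell$.

\item{\em Proof of 3:} Let $\nu$ match all of $S$ into $A$. For a seat $s_0$ unmatched in $\mu$, put $s_{i+1}=\mu(\nu(s_i))$ for as long as this is defined. The map $s\mapsto\mu(\nu(s))$ is injective and its image contains no unmatched seat. So the $s_i$ are distinct, and the sequences for different $s_0$ are disjoint.

The seat $s_0$ was rejected by $\nu(s_0)$ at level $L-1$, so $s_1$ exists and has level at least $L-1$. By part 1 and induction, $s_i$ exists and has level at least $L-i$ for $1\le i\le L$. Hence there are at least $L$ matched seats for each unmatched one.

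\item{\em Proof of 4:} Since a feasible matching exists, some $\nu$ matches all mandatory seats into $\RR$. Suppose that a mandatory seat $s_0$ is unmatched, and define the $s_i$ as above. Now $s_i$ has level at least $L+n-i$. For $i\le n$ this is at least $L$, so $s_i$ is mandatory and, by part 1, $s_{i+1}$ exists. This gives $n+1$ distinct matched seats, which is impossible.

\item{\em Proof of 5:} We claim that each proposal to a resident of $A$ that is rejected in $\GS(S',A')$ is also rejected in $\GS(S,A)$. Take the first counterexample, in which $r\in A$ rejects a proposal of $s$ in favour of one of $s^*$. All earlier proposals of $s$ and $s^*$ have already been rejected. By minimality, those addressed to $A$ are rejected in $\GS(S,A)$. Hence both proposals to $r$ are made in $\GS(S,A)$ too, and $r$ rejects the worse one. This proves the claim.

It follows that a seat unmatched in $\GS(S',A')$ is unmatched in $\mu$. It also follows that every proposal to $A$ made in $\GS(S',A')$ is made in $\GS(S,A)$. Since a resident is matched exactly when she receives a proposal, the second assertion follows.
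\end{itemize}
\end{proof}
Applied with $S'=S$ and $A'=A$, the claim also shows that the output does not depend on the order of the proposals.

\subsection{Configurations}
Fix an integer $K\ge1$. A \emph{configuration} is a tuple $(S_1,\dots,S_K)$ of disjoint sets of seats, called \emph{classes}, such that their union is admissible and all mandatory seats lie in $S_1$. We evaluate it as follows. Let $A_1=\RR$. For $i=1,\dots,K$, run $\GS(S_i,A_i)$, and let $A_{i+1}$ consist of the residents of $A_i$ that stay unmatched. The union of the $K$ outputs is the \emph{matching of the configuration}. The configuration is \emph{complete} if all its seats are matched, in which case its matching is feasible.

\begin{lemma}\label{lem:delete}
Suppose that some optional seats are deleted from a configuration. Then each remaining seat that was matched is still matched, and no set $A_i$ loses an element.
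\end{lemma}
\begin{proof}
Use induction on $i$. The new $i$-th class is a subset of $S_i$, and it is offered a superset of $A_i$. Part 5 of Lemma~\ref{lem:gs} gives the assertion for its seats and for $A_{i+1}$.
\end{proof}

By part 4 of Lemma~\ref{lem:gs}, all unmatched seats of a configuration are optional. We call deleting them \emph{pruning}. By Lemma~\ref{lem:delete}, pruning gives a complete configuration with the same matched seats in each class.

\section{Near-popular matching of nearly maximum cardinality}\label{sec:pop}
\subsection{Counting the votes}
Let $M$ be the matching of a complete configuration, and let $S$ be its set of seats.

\medskip\noindent{\bf Heights:}
If a seat of $S_i$ is matched at level $\ell$, then it and its resident both have \emph{height} $(K-i)L+\ell$. All other seats and residents have height $0$. Levels in $S_2,\dots,S_K$ are below $L$, so a pair from an earlier class is always strictly higher than a pair from a later class. The \emph{rise} of a directed edge is the height of its head minus that of its tail. Edges of $M$ have rise $0$.

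\begin{lemma}\label{lem:height}
For every feasible $N$ and all correspondences, the following hold.
\begin{enumerate}
\item A good edge has rise at least $1$, and its resident is matched in $M$.
\item A bad edge has rise at least $-KL$, and an opening edge has rise at least $0$.
\item A vacated seat has height at most $KL$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{itemize}
\item{\em Proof of 1:} Let $(s,r)$ be good, with $s\in S_i$. If $r\notin A_i$, then $r$ is matched in an earlier class and is higher than $s$. If $r\in A_i$, then by part 2 of Lemma~\ref{lem:gs} she is matched in class $i$ at a level above that of $s$.

\item{\em Proof of 2:} An opened seat has height $0$, which settles opening edges. Let $(s,r)$ be bad, with $s\in S_i$. If $r\notin A_i$, the rise is positive. If $s$ has level $0$, its height is at most $(K-1)L$. In the remaining case the rise is at least $-1$, by part 1 of Lemma~\ref{lem:gs}.

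\item{\em Proof of 3:} Optional seats have height below $KL$. Let $s$ be a vacated mandatory seat of $h$, at level $\ell\ge1$. Since $|M(h)|>|N(h)|\ge q^-(h)$, some optional seat $s'$ of $h$ is matched in $M$, say to $r$. As $r$ is a neighbour of $s$, part 1 of Lemma~\ref{lem:gs} shows that she is matched in class $1$ at level at least $\ell-1$. Since $s'$ is optional, $\ell-1\le L-1$. So every vacated mandatory seat has level at most $L$, and hence height at most $KL$.
\end{itemize}
\end{proof}

Heights control every component of $M\oplus N$ except single new edges. The next definition accounts for those.

\begin{definition}
An \emph{exchange} for $M$ is a pair $(D,T)$ such that:
\begin{itemize}
\item $D$ is a set of optional seats in $S$;
\item $T$ is a set of seats outside $S$ that can be matched to distinct residents unmatched in $M$;
\item $(S\setminus D)\cup T$ is admissible.
\end{itemize}
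\end{definition}

\begin{theorem}\label{thm:votes}
If every exchange for $M$ satisfies $|T|\le\lambda|D|$, then $M$ is $(2KL+2\lambda+3)$-popular.
\end{theorem}
\begin{proof}
Fix a feasible $N$ and correspondences. Call a component of $M\oplus N$ \emph{trivial} if it is a single edge of $N$. Such an edge joins an opened seat to a resident unmatched in $M$.

{\em Non-trivial components:} Consider one with $g$ good edges and $b$ bad edges. Let $z=1$ if it is a path ending at a vacated seat, and $z=0$ otherwise. Each bad edge has a losing endpoint, these edges are disjoint, and a vacated seat loses and lies on no edge of $N$. So the component has at least $b+z$ losing vertices.

The rises along a cycle sum to $0$. Along a path they sum to at most the height of its last vertex. That vertex is a vacated seat or a resident of height $0$, so in all cases the sum is at most $KLz$. Lemma~\ref{lem:height} gives $g-KLb\le KLz$, that is,
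\[
g\le KL(b+z).
\]

The component has at most one opening edge, which must then be the first edge of a path. In that case $b+z\ge1$. Indeed, if $z=0$, the path ends at a resident unmatched in $M$. Its last edge is not the opening edge, because the component is non-trivial, and it is not good, by part 1 of Lemma~\ref{lem:height}. So it is bad.

Every gaining vertex lies on an edge of $N$. Good edges carry $2g$ of them, bad edges at most $b$, and the opening edge, if there is one, at most $2\le2(b+z)$. The component therefore has at most $(2KL+3)(b+z)$ gaining vertices. Summing, the non-trivial components give at most $(2KL+3)\varphi(M,N)$ votes to $N$.

{\em Trivial components:} Let $T$ be the set of their seats. Form $D$ by choosing $|M(h)|-|N(h)|$ optional seats of $S$ at each hospital with $|M(h)|>|N(h)|$. This is possible because $|N(h)|\ge q^-(h)$. The seat counts of $(S\setminus D)\cup T$ lie between $q^-$ and $y(N)$, so by heredity $(D,T)$ is an exchange. Moreover $|D|$ equals the number of vacated seats, which is at most $\varphi(M,N)$. Hence the trivial components give $2|T|\le2\lambda\varphi(M,N)$ votes to $N$.

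Adding the two bounds proves the theorem.
\end{proof}

\subsection{Choosing the configuration}\label{sec:alg}
It remains to find a large complete configuration to which Theorem~\ref{thm:votes} applies, with $K$, $L$ and $\lambda$ all small. Set
\[
K=\lfloor\log_2n\rfloor+2,\qquad
L=\max\left\{\left\lceil\frac1\varepsilon\right\rceil,\ 1+\left\lceil\frac{2K}{\ln K}\right\rceil\right\},\qquad
\lambda=4K,\qquad \theta=\frac{L-1}{L+1}.
\]
Class $i$ has weight $w_i=\theta^{i-1}$. Since
\[
\theta^{-(K-1)}=\left(1+\frac2{L-1}\right)^{K-1}\le e^{2K/(L-1)}\le K,
\]
all weights lie between $1/K$ and $1$. The \emph{potential} of a configuration is
\[
\Phi=\sum_{i=1}^K w_i\cdot(\text{number of matched seats in }S_i).
\]
Pruning does not change $\Phi$. For a complete configuration let $n_i=|S_i|+\dots+|S_K|$.

The algorithm takes a largest feasible matching $N^*$. It puts $|N^*(h)|$ seats of each hospital $h$, including the mandatory ones, into $S_1$, leaves the other classes empty, and prunes. It then repeats the following steps, pruning after each, until neither applies.
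\begin{description}
\item[Merge.] If $n_{i+1}>n_i/2$ for some $i<K$, move all seats of $S_{i+1},\dots,S_K$ into $S_i$.
\item[Exchange.] Otherwise, if some exchange $(D,T)$ has $|T|>\lambda|D|$, delete $D$ and put $T$ into $S_K$.
\end{description}

\begin{lemma}\label{lem:progress}
Each step increases $\Phi$ by at least $1/(K(L+3))$.
\end{lemma}
\begin{proof}
\begin{itemize}
\item{\em Merge:} The classes before $i$, and hence the set $A_i$, are unchanged. The old matching assigns all $n_i$ seats of the merged class to $A_i$. By part 3 of Lemma~\ref{lem:gs}, at least $\frac L{L+1}n_i$ of them are now matched. Before the step they contributed at most $w_i(n_i-n_{i+1})+\theta w_in_{i+1}$ to $\Phi$. So the increase is at least
\[
w_i\left((1-\theta)n_{i+1}-\frac{n_i}{L+1}\right)=\frac{w_i(2n_{i+1}-n_i)}{L+1}\ge\frac1{K(L+1)}.
\]

\item{\em Exchange:} No merge applies, so $n_K\le n/2^{K-1}<1$. Thus $S_K$ is empty, and $A_K$ is the set of residents unmatched in the current matching. By Lemma~\ref{lem:delete}, after $D$ is deleted all remaining seats stay matched and $A_K$ loses no element. The deletion therefore costs at most $|D|$.

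All of $T$ can be matched into the new $A_K$. By part 3 of Lemma~\ref{lem:gs}, at least $|T|/2$ of its seats become matched. Since $|T|\ge1$ and $|D|<|T|/(4K)$, the increase is at least
\[
\frac{|T|}{2K}-|D|\ge\frac{|T|}{4K}\ge\frac1{4K}.
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We always have $0\le\Phi\le n$, so by Lemma~\ref{lem:progress} the algorithm stops within $nK(L+3)$ steps. Let $M$ be the matching of the final configuration. It is feasible, and every exchange for it satisfies $|T|\le\lambda|D|$. By Theorem~\ref{thm:votes}, it is $(2KL+8K+3)$-popular, which is the stated bound.

By part 3 of Lemma~\ref{lem:gs}, the initial potential is at least $\frac L{L+1}\OPT$. The potential never decreases and all weights are at most $1$, so $|M|\ge\Phi\ge(1-\varepsilon)\OPT$.

It remains to implement the steps. One oracle call finds $N^*$, and a configuration is evaluated in polynomial time. To search for an exchange for the current matching $M$, give weight $\lambda$ to the edges of $M$, give weight $1$ to the edges at residents unmatched in $M$, and discard all other edges. An exchange with $|T|>\lambda|D|$ yields a feasible matching heavier than $M$.

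Conversely, let $N$ be a heavier feasible matching that drops $a_h$ edges and adds $b_h$ edges at hospital $h$. Then $\sum_hb_h>\lambda\sum_ha_h$. Since $\lambda\ge1$, this inequality survives subtracting $\min\{a_h,b_h\}$ from both $a_h$ and $b_h$. Choosing the resulting numbers of optional seats for $D$ and of new seats for $T$ gives an exchange with seat counts $y(N)$ and $|T|>\lambda|D|$. So one oracle call per step suffices.
\end{proof}

\noindent{\bf The need for an oracle:}
For feasible $M$ and $N$ we have $\varphi(N,M)\ge2(|N|-|M|)$ and $\varphi(M,N)\le2|M|$. Hence a $\beta$-popular matching has size at least $\OPT/(\beta+1)$. Now let $G$ consist of $n$ disjoint edges, and let $\YY$ be the family of independent sets of a graph on the hospitals. Maximum independent set is NP-hard to approximate within $n^{1-\delta}$ for each fixed $\delta>0$~\cite{Zuc07}. So, unless $\mathrm{P}=\mathrm{NP}$, a membership test for $\YY$ is not enough to achieve polylogarithmic $\beta$ in polynomial time.

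\subsection{Arbitrary constraints and regional caps}
Theorem~\ref{thm:main} also applies, after a small relaxation, to constraints that are not hereditary. Examples are regional lower quotas, and the hospital closures of Bir\'o et al.~\cite{BFIM10}.

\begin{corollary}\label{cor:any}
Let $\YY$ be any set of vectors between $q^-$ and $q^+$ that admits a feasible matching, and let $\beta$ be as in Theorem~\ref{thm:main}. There are a matching $M$ and a feasible matching $N_0$ such that
\[
q^-\le y(M)\le y(N_0),\qquad |N_0|-|M|\le\varepsilon\cdot\OPT,
\]
and $\varphi(N,M)\le\beta\varphi(M,N)$ for every feasible $N$ and all correspondences.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the set of all vectors $y$ with $q^-\le y\le y(N_0)$ for some feasible $N_0$. This set is hereditary, admits every feasible matching, and has the same value of $\OPT$.
\end{proof}

For regional caps, one class and one level are enough. A \emph{region} is a set of hospitals with a cap on their total occupancy, and regions may overlap.

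\begin{theorem}\label{thm:regions}
Suppose that $\YY$ is defined by the quotas and by regional caps, with each hospital in at most $p$ regions. Then a $(2p+5)$-popular matching can be computed in polynomial time.
\end{theorem}
\begin{proof}
Take $K=L=1$. We maintain a set $U$ of seats, initially the mandatory ones. Let $S$ be the set of seats matched by $\GS(U,\RR)$. Call a hospital \emph{extendable} if it has an unmatched neighbour and $S$ stays admissible when one more of its seats is added. A seat with an unmatched neighbour is never left unmatched, so an extendable hospital has a seat $s\notin U$. While such a hospital exists, add $s$ to $U$. By parts 4 and 5 of Lemma~\ref{lem:gs}, the new set $S$ contains all mandatory seats and lies within the old $S\cup\{s\}$. So it is admissible. The process ends after polynomially many steps.

By part 5 of Lemma~\ref{lem:gs}, the final $S$ is a complete configuration, and its matching $M$ leaves the same residents unmatched as $\GS(U,\RR)$. Let $(D,T)$ be an exchange for $M$. No hospital is extendable, so each seat of $T$ lies in a region that $M$ fills to its cap. Such a region contains at least as many seats of $D$ as of $T$. Summing over these regions gives $|T|\le p|D|$, and Theorem~\ref{thm:votes} applies with $\lambda=p$.
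\end{proof}

\section{Limits of near-popularity}\label{sec:lower}
In this section $q^-(h)=0$ and $q^+(h)=1$ for every hospital. We identify an occupancy vector with the set of matched hospitals.

\subsection{Hereditary constraints}
We build a constraint that allows each of many gadgets to grow slowly, provided that one gadget is emptied. A matching that keeps the gadgets small is beaten by such growth. A matching that makes some gadget large contains a long path on which everyone gains.

\begin{theorem}\label{thm:log}
For every integer $c\ge2$ there is an instance with a hereditary constraint, $n=2c^{2c+1}$ residents and at most $n^2$ hospitals, in which no feasible matching is $\beta$-popular for $\beta<c/2$. Here $c=\Theta(\log n/\log\log n)$.
\end{theorem}
\begin{proof}
Let $b=c^c$ and $P=cb$. The graph consists of $P$ disjoint copies of the following gadget, numbered $0,\dots,P-1$.

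\smallskip\noindent{\bf\underline{The gadget:}}
It has residents $r_1,\dots,r_{2b}$, and $2b$ hospitals of each \emph{type} $t\in\{1,\dots,2b\}$. A hospital of type $t$ has the list $\langle r_1,\dots,r_t\rangle$. Residents prefer higher types, with ties broken arbitrarily.

\smallskip\noindent{\bf\underline{The constraint:}}
For a set $X$ of hospitals of a gadget, let $d_X(a)$ be the number whose type is at least $a$. For $0\le\tau<P$, let $\mathcal F_\tau$ be the family of sets $X$ such that
\begin{equation}\label{eq:family}
d_X(a)\le\max\{0,\ \tau-c(a-b)\}\qquad\text{for all }1\le a\le2b.
\end{equation}
A matching is feasible if, for some $k$, the matched hospitals of each gadget $i$ form a set in $\mathcal F_{(i+k)\bmod P}$. This constraint is hereditary.

\smallskip
Let $M$ be feasible with shift $k$. For a gadget $i$, write $\tau=(i+k)\bmod P$, let $X$ be its set of matched hospitals, and let $j=|X|$. By~\eqref{eq:family}, $X$ has no hospital of type $2b$, so $j\le2b-1$.

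\smallskip{\em Case 1: some gadget has $c(j+1-b)>\tau$.}
Then $j\ge b$. By~\eqref{eq:family}, $d_X(j+1)=0$, so the matched residents of this gadget are $r_1,\dots,r_j$. Also
\[
d_X(x)<c(j+1-x)\qquad\text{for all }x\le j.
\]
Put $x_1=j$. Given $x_i$, let $x_{i+1}$ be the largest index of a resident matched to a hospital of type less than $x_i$. There are at least $j+1-c(j+1-x_i)$ such residents. If this number is positive, then $x_{i+1}$ exists and
\[
j+1-x_{i+1}\le c(j+1-x_i).
\]
By induction $j+1-x_i\le c^{i-1}$, and $x_{i+1}$ exists whenever $c^i\le j$. Since $j\ge c^c$, we obtain $x_1,\dots,x_{c+1}$.

Let $h_i=M(r_{x_i})$ have type $t_i$. Then $x_{i+1}\le t_{i+1}<x_i\le t_i$. Hence $h_i$ and $r_{x_{i+1}}$ are adjacent and prefer each other to their partners in $M$. Obtain $N$ by matching these $c$ pairs and leaving $r_{x_1}$ and $h_{c+1}$ unmatched. By heredity $N$ is feasible, and it wins by $2c$ votes to $2$.

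\smallskip{\em Case 2: every gadget has $c(j+1-b)\le\tau$.}
Empty the gadget with $\tau=P-1$. In each other gadget, choose an unmatched resident $r_{a_0}$ with $a_0\le j+1$ and match her to an unmatched hospital of type $a_0$. One exists because $j<2b$.

For $a\le a_0$ we have $\tau-c(a-b)\ge0$, so the right side of~\eqref{eq:family} grows by $1$ when $\tau$ does. For $a>a_0$ the left side is unchanged. Hence the enlarged set lies in $\mathcal F_{\tau+1}$, and the new matching $N$ is feasible with shift $k+1$. It receives $2(P-1)$ votes, while $M$ receives at most $2(2b-1)$. Finally $(cb-1)/(2b-1)\ge c/2$.
\end{proof}

\subsection{A joint lower quota}
We now add the requirement that at least $n$ residents be matched. This can be read as one lower quota shared by all hospitals, or as a lower quota of $1$ on every resident. The construction uses vectors in convex position to make certain matchings unique, as in the constructions of Behrend~\cite{Beh46} and of Ruzsa and Szemer\'edi~\cite{RS78}.

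\begin{theorem}\label{thm:poly}
For every integer $q\ge2$ there is an instance with $n=q^5$ residents, at most $3n$ hospitals and a hereditary constraint, with the following property. If feasible matchings must also match all residents, then feasible matchings exist, but none is $\beta$-popular for $\beta<(q-1)/6$.
\end{theorem}
\begin{proof}
Let $B=\{1,\dots,q^2\}\times\{1,\dots,q^3\}$, and let $v_j=(j,j^2)$ for $0\le j<q$. There is a resident for each point of $B$ and a hospital for each point of $\bigcup_j(B+v_j)$. The number of hospitals is at most $(q^2+q)(q^3+q^2)\le3n$. Resident $x$ is joined to hospital $x+v_j$ by an edge of \emph{colour} $j$, and $M_j$ is the matching formed by all edges of colour $j$. A set of hospitals is permitted if it is contained in some $B+v_j$.

Let $M$ be a feasible matching of size $n$. It fills exactly $B+v_j$ for some $j$. Write $k_x$ for the colour of its edge at resident $x$. Summing the coordinates of the matched hospitals gives $\sum_xk_x=nj$ and $\sum_xk_x^2=nj^2$. Hence $\sum_x(k_x-j)^2=0$, and $M=M_j$. So the feasible matchings are exactly $M_0,\dots,M_{q-1}$.

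Divide the residents into groups $0,\dots,q-1$ of size $n/q$, and the hospitals into groups $0,\dots,q-1$ of size at most $3n/q$. With colours taken modulo $q$, a vertex of group $g$ ranks its edges by colour in the order $g,g-1,\dots,g+1$, best first. It thus prefers colour $j+1$ to colour $j$ unless $j=g$.

In the election between $M_j$ and $M_{j+1}$, only the following vertices can vote for $M_j$:
\begin{itemize}
\item the vertices of group $j$, of which there are at most $4n/q$;
\item the hospitals in $(B+v_j)\setminus(B+v_{j+1})$, of which there are at most $q\cdot q^3+q^2\cdot q^2=2n/q$.
\end{itemize}
The $n-n/q$ residents outside group $j$ vote for $M_{j+1}$. So $M_{j+1}$ wins by a ratio of at least $(q-1)/6$.
\end{proof}

In particular, the vacancies allowed in Corollary~\ref{cor:any} cannot be dispensed with.

\end{document}
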